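# A Short Proof That Markets with Planar Social Influence Are Hard

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chen and Teng showed that it is PPAD-hard to approximate an equilibrium of an exchange market with linear influence utilities, even with four goods and a bounded-degree, planar influence graph. We give a short proof of their theorem. It starts from an arbitrary two-player game and stores the partial sums of one matrix-vector product in a square array of traders. Each row of the array recovers the vector from the differences of the row before it, so the influence graph is planar as constructed and no crossing gadget is needed. The proof also gives a stronger statement: two goods, equal endowments and at most four neighbors per trader are enough.

## 1 Introduction

An equilibrium of an exchange market with linear utilities can be computed in polynomial time [9]. Chen and Teng [3] asked what happens when the slopes of a trader's utility depend linearly on what her social neighbors buy. Their main theorem says that approximating an equilibrium then becomes PPAD-hard, even with four goods and a bounded-degree, planar influence graph.

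Their reduction starts from *sparse* two-player games and has two stages. The first builds a nonplanar market, with a trader comparing each pair of actions and chains of traders collecting the comparisons. The second draws this market in the plane, adds two goods, and installs a gadget at every crossing. The analysis of the first stage must then be redone for the modified market. We know of no other proof of the theorem. Later work on the model by Zhao, Goktas and Greenwald [14] concerns existence and tractable cases. The Pure-Circuit problem [5] has shortened many PPAD-hardness proofs, but a reduction from it would still have to deal with the crossings of the circuit.

In this paper, we give a one-stage reduction in which crossings never arise. A Nash equilibrium can be described by coordinatewise conditions relating a vector $\mathbf z$ to a product $\mathbf{Cz}$, where $\mathbf C$ has positive entries. Suppose row $i$ of an array holds the partial sums

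$$s_{i,j}=\sum_{k\ge j}C_{i,k}z_k .$$

One would expect to need wires that carry each $z_j$ across all the rows. However, row $i$ already contains $z_j$, as $(s_{i,j}-s_{i,j+1})/C_{i,j}$. It is therefore enough to require that consecutive rows agree on this quotient. Each such requirement involves only the four corners of one square of the array, and a trader at the center of that square enforces it. The same array bounds the degree, so the game need not be sparse.

Several ingredients come from earlier work. Pinning prices with indifferent traders, and comparing two quantities through a trader's two slopes, are taken from [3], which builds on [1]. Traders who respond to the sign of an affine function resemble the players of threshold games [13]. Enforcing an equation by feedback between two agents is the arithmetic gadget of Goldberg and Papadimitriou [7]; see also [4]. Our conditions on $\mathbf z$ are a variant of the classical complementarity and symmetrization descriptions of Nash equilibria [11, 8]. Recovering a summand from a sum is the principle behind the crossing gadgets of McColl [12] and Dobbins et al. [6], and the layout recalls systolic arrays [10]. Our contribution is the array in which the partial sums themselves carry the vector, and the reduction that results. The only theorem we use without proof is the hardness of two-player games [2].

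## 2 The Model and the Main Result

We use the model of [3]. A market has goods $G_1,\ldots,G_h$, each in total supply $\Theta(1)$, and traders $T_1,\ldots,T_m$. Trader $T_k$ brings an endowment $\mathbf w_k\in\mathbb R_+^h$ and receives an allocation $\mathbf x_k\in\mathbb R_+^h$. We write $\mathbf x_{-k}$ for the allocations of the others.

### 2.1 Utilities and Influence Graphs

**Definition 1** (Linear Influence Functions). *The utility of $T_k$ is a* normalized linear influence function *if*

$$u_k(\mathbf x_k,\mathbf x_{-k})=\sum_{i\in[h]}\big(c_{k,i}+f_{k,i}(\mathbf x_{-k})\big)\,x_{k,i},$$

*where each $f_{k,i}$ is a linear form, and the constants $c_{k,i}$ and the weights of the forms lie in $[0,1]$. The factor multiplying $x_{k,i}$ is her* slope *for $G_i$.*

The *influence graph* has an edge from $T_j$ to $T_k$ when a slope of $T_k$ depends on $\mathbf x_j$. Two traders are *neighbors* if an edge joins them in either direction.

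The *economy graph* has an edge from $T_j$ to $T_k$ when $w_{j,i}>0$ and $c_{k,i}>0$ for some $i$. Call a market *admissible* if its economy graph is strongly connected and every good $G_i$ has $c_{k,i}>0$ for some $k$. These are the conditions for existence of an equilibrium in [3, Theorem 1]. They hold whenever all $w_{k,i}$ and $c_{k,i}$ are positive.

### 2.2 Approximate Equilibria and Their Hardness

**Definition 2** ($\epsilon$-Approximate Equilibria). *Prices $\mathbf p\in\mathbb R_+^h$ and allocations $\mathbf x_1,\ldots,\mathbf x_m$ form an $\epsilon$-approximate equilibrium if*

1. $\sum_i p_i=1$;
2. (budget) $\mathbf p\cdot\mathbf x_k\le\mathbf p\cdot\mathbf w_k+\epsilon$ *for every $k$;*
3. (optimality) $u_k(\mathbf x_k,\mathbf x_{-k})\ge u_k(\mathbf x,\mathbf x_{-k})-\epsilon$ *for every $k$ and every $\mathbf x\in\mathbb R_+^h$ with $\mathbf p\cdot\mathbf x\le\mathbf p\cdot\mathbf w_k$;*
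4. (clearing) $\big|\sum_k x_{k,i}-\sum_k w_{k,i}\big|\le\epsilon$ *for every $i$.*

The problem considered in [3, Theorem 3] is the following.

> PLANAR-LINEAR-MARKET: Given an admissible market with $m$ traders, at most four goods, normalized linear influence utilities and a bounded-degree, planar influence graph, find an $m^{-16}$-approximate equilibrium.

**Theorem 1** (Main). PLANAR-LINEAR-MARKET *is* PPAD-*hard. It remains so when there are two goods, all endowments are equal, every trader has at most four neighbors, and only an $m^{-3}$-approximate equilibrium is required.*

Since the endowments are equal, the result covers Fisher markets, as does that of [3]. The number of goods is the least possible, because with one good it is an equilibrium for everyone to keep her endowment.

## 3 Hardness of Planar Markets with Two Goods

### 3.1 Two-Player Games

Let $\mathbf A,\mathbf B\in[-1,1]^{n\times n}$ be rational payoff matrices. Probability vectors $\mathbf y,\mathbf y'\in\mathbb R^n$ form a *$\kappa$-well-supported Nash equilibrium* of $(\mathbf A,\mathbf B)$ if, for all $i,j\in[n]$,

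$$y_i>0\ \Rightarrow\ (\mathbf A\mathbf y')_j-(\mathbf A\mathbf y')_i\le\kappa
\qquad\text{and}\qquad
y'_i>0\ \Rightarrow\ (\mathbf B^T\mathbf y)_j-(\mathbf B^T\mathbf y)_i\le\kappa .$$

**Theorem 2** (Chen, Deng and Teng [2]). *Finding an $n^{-6}$-well-supported Nash equilibrium of such a game is* PPAD-*hard.*

The reduction in [3] starts from the stronger form of this theorem in which the game is sparse.

### 3.2 The Construction

Given $(\mathbf A,\mathbf B)$, let $\mathbf J$ be the $n\times n$ all-ones matrix, let $r=2n$, and set

$$\mathbf C=\begin{pmatrix}4\mathbf J&2\mathbf J-\mathbf A\\ 2\mathbf J-\mathbf B^T&4\mathbf J\end{pmatrix}\in[1,4]^{r\times r}.$$

We use the parameters

$$\gamma=\frac1{100n^6},\qquad \theta=\frac1{48r},\qquad \delta=\frac{\theta\gamma}{9r^2},\qquad N=2r^2+r,\qquad m=\frac{55N}{\delta^2}.$$

Note that $m$ is an integer bounded by a polynomial in $n$.

The market has two goods and $m$ traders, each with endowment $(1/m,1/m)$. Thus each good has supply $1$ and each trader has budget $1/m$. The $N$ *active* traders are

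$$\{\,Z_j,\ S_{i,j},\ Q_{i,j}\ :\ i,j\in[r]\,\}.$$

The other $m-N$ traders are *passive* and have slope $1$ for both goods.

**Values and signals.** The *value* of an active trader is $m/2$ times her allocation of $G_1$. We denote it by the corresponding lowercase letter. Put $s_{i,r+1}=1/2$ and introduce the abbreviations

$$d_{0,j}=\theta z_j\qquad\text{and}\qquad d_{i,j}=\frac{s_{i,j}-s_{i,j+1}}{C_{i,j}}\qquad(i,j\in[r]).$$

By telescoping,

$$s_{i,j}=\frac12+\sum_{k=j}^{r}C_{i,k}\,d_{i,k}.\tag{1}$$

Each active trader $V$ is assigned a *signal* $L(V)$, an affine function of the values of other traders:

$$L(Q_{i,j})=d_{i-1,j}-d_{i,j},\qquad L(S_{i,j})=q_{i,j}-\tfrac12,\qquad L(Z_i)=\tfrac12+\theta-s_{i,1}.\tag{2}$$

**Utility functions.** Written out in the values, each signal has at most four terms, counting the constant, and all its coefficients lie in $[-1,1]$. Separate the terms by sign to write $L(V)=L^+-L^-$, where $L^+$ and $L^-$ have nonnegative coefficients. The slopes of $V$ for $G_1$ and $G_2$ are

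$$\frac{1+L^+}{m}\qquad\text{and}\qquad\frac{1+L^-}{m}.$$

As functions of the allocations, these slopes have constant terms in $[1/m,2/m]$ and weights in $[0,1/2]$. Hence all utilities are normalized linear influence functions, and the market is admissible. It can be written down in polynomial time.

**The influence graph.** Passive traders are isolated. Place $Z_j$ at the point $(0,j)$, $S_{i,j}$ at $(i,j)$, and $Q_{i,j}$ at the center of the unit square $[i-1,i]\times[j,j+1]$. By (2), all neighbors of $Q_{i,j}$ are corners of her square. We draw these edges as half-diagonals, which do not cross.

The only other edges join $S_{i,1}$ to $Z_i$. Draw such an edge straight down from $(i,1)$ to $(i,0)$, and then clockwise along three quarters of the circle of radius $i$ about the origin, ending at $(0,i)$. These $r$ curves are pairwise disjoint and meet the squares only at their endpoints. So the graph is planar.

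Each $Q_{i,j}$ has at most four neighbors and each $Z_j$ has two. Each $S_{i,j}$ is a corner of at most four squares, and of at most two when $j=1$. So no trader has more than four neighbors.

### 3.3 Correctness of the Reduction

Fix an $\epsilon$-approximate equilibrium with $\epsilon=m^{-3}$. Let $\eta=N/m=\delta^2/55$, and note that $m^2\epsilon=1/m\le\eta\le1/8$.

We begin with the prices, which the passive traders hold close to $1/2$.

**Lemma 1.** $1-2\eta\le 2p_1,\,2p_2\le1+2\eta$.

*Proof.* Let $p=\min(p_1,p_2)$. We have $p>0$, since otherwise a passive trader could afford unbounded utility. By optimality, each of the $(1-\eta)m$ passive traders holds at least $1/(mp)-\epsilon$ units of the two goods together. By clearing,

$$\frac{1-\eta}{p}\le2+2\epsilon+m\epsilon\le2+2\eta .$$

Thus $2p\ge(1-\eta)/(1+\eta)\ge1-2\eta$. The upper bound follows from $p_1+p_2=1$. $\square$

At these prices, an active trader follows the sign of her signal.

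**Lemma 2.** *The value $v$ of every active trader $V$ lies in $[0,2]$, and*

$$L(V)>\delta\ \Rightarrow\ v\ge1-\delta,\qquad\qquad L(V)<-\delta\ \Rightarrow\ v\le\delta .$$

*Proof.* Let $v'$ be $m/2$ times her allocation of $G_2$. Her budget condition reads $2p_1v+2p_2v'\le1+m\epsilon$, so Lemma 1 gives

$$v+v'\le\frac{1+\eta}{1-2\eta}\le1+4\eta.\tag{3}$$

In particular all values lie in $[0,2]$. Therefore $a=1+L^+$ and $b=1+L^-$ lie in $[1,9]$.

Her utility is $2(av+bv')/m^2$. Comparing it with the utility of spending her whole budget on one good, we get

$$av+bv'\ \ge\ \max\Big(\frac a{2p_1},\frac b{2p_2}\Big)-\frac{m^2\epsilon}2\ \ge\ (1-2\eta)\max(a,b)-\eta\ \ge\ \max(a,b)-19\eta .$$

By (3), $bv+bv'\le b+36\eta$. Subtracting, and using $a-b=L(V)$ and $55\eta=\delta^2$, gives

$$L(V)\cdot v\ \ge\ \max\big(L(V),0\big)-\delta^2 .$$

Both implications follow on dividing by $L(V)$. $\square$

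The next lemma shows that each row of the array passes the vector on to the following row.

**Lemma 3.** $|d_{i,j}-d_{i-1,j}|\le\delta$ *for all $i,j\in[r]$.*

*Proof.* We use induction, taking the rows $i$ in increasing order and, within a row, the indices $j$ in decreasing order. By the induction hypothesis, each of $d_{i-1,j},d_{i,j+1},\ldots,d_{i,r}$ is within $r\delta\le\theta$ of one of the numbers $d_{0,k}\in[0,2\theta]$. So each has absolute value at most $3\theta$.

Let $\ell=L(Q_{i,j})=d_{i-1,j}-d_{i,j}$. By (1) and $12r\theta=1/4$,

$$s_{i,j}+C_{i,j}\,\ell\ =\ \frac12+C_{i,j}\,d_{i-1,j}+\sum_{k>j}C_{i,k}\,d_{i,k}\ \in\ \Big[\frac14,\frac34\Big].\tag{4}$$

We now apply Lemma 2, first to $Q_{i,j}$ and then to $S_{i,j}$.

- If $\ell>\delta$, then $q_{i,j}\ge1-\delta$. Hence $L(S_{i,j})>\delta$ and $s_{i,j}\ge1-\delta$, so the left side of (4) exceeds $3/4$.
- If $\ell<-\delta$, then $q_{i,j}\le\delta$. Hence $L(S_{i,j})<-\delta$ and $s_{i,j}\le\delta$, so the left side of (4) is below $1/4$.

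Both cases contradict (4), so $|\ell|\le\delta$. $\square$

Define $\hat{\mathbf z}\in\mathbb R_+^r$ by rounding: $\hat z_j=z_j$ if $z_j>\delta$, and $\hat z_j=0$ otherwise.

**Lemma 4.** *For every $i\in[r]$ we have $(\mathbf C\hat{\mathbf z})_i\ge1-\gamma$. If $\hat z_i>0$, then also $(\mathbf C\hat{\mathbf z})_i\le1+\gamma$.*

*Proof.* By Lemma 3, $|d_{i,k}-\theta\hat z_k|\le r\delta+\theta\delta\le2r\delta$ for all $k$. Substituting (1) into the signal of $Z_i$, we obtain

$$\Big|L(Z_i)-\theta\big(1-(\mathbf C\hat{\mathbf z})_i\big)\Big|\ \le\ 8r^2\delta\ \le\ \theta\gamma-\delta .$$

If $(\mathbf C\hat{\mathbf z})_i>1+\gamma$, then $L(Z_i)<-\delta$, and Lemma 2 gives $\hat z_i=0$.

If $(\mathbf C\hat{\mathbf z})_i<1-\gamma$, then $L(Z_i)>\delta$, and Lemma 2 gives $\hat z_i\ge1-\delta$. But then $(\mathbf C\hat{\mathbf z})_i\ge C_{i,i}\hat z_i\ge1-\gamma$, a contradiction. $\square$

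Finally, split $\hat{\mathbf z}$ into halves $\mathbf y,\mathbf y'\in\mathbb R_+^n$, with coordinate sums $Y$ and $Y'$.

**Lemma 5.** *$Y$ and $Y'$ are positive, and $(\mathbf y/Y,\ \mathbf y'/Y')$ is an $n^{-6}$-well-supported Nash equilibrium of $(\mathbf A,\mathbf B)$.*

*Proof.* For $i\in[n]$, the definition of $\mathbf C$ gives

$$(\mathbf C\hat{\mathbf z})_i=4Y+2Y'-(\mathbf A\mathbf y')_i,\qquad(\mathbf C\hat{\mathbf z})_{n+i}=2Y+4Y'-(\mathbf B^T\mathbf y)_i .$$

We first show that $Y,Y'\ge1/20$. By symmetry, assume $Y\ge Y'$. Lemma 4 implies $\hat{\mathbf z}\ne\mathbf 0$, so $y_i>0$ for some $i$. For this $i$, Lemma 4 gives

$$4Y+Y'\le(\mathbf C\hat{\mathbf z})_i\le1+\gamma\qquad\text{and}\qquad3Y+4Y'\ge(\mathbf C\hat{\mathbf z})_{n+i}\ge1-\gamma .$$

Eliminating $Y$ yields $13Y'\ge1-7\gamma$, and so $Y\ge Y'\ge1/20$.

Now take any $i,j\in[n]$ with $y_i>0$. By Lemma 4,

$$(\mathbf A\mathbf y')_j-(\mathbf A\mathbf y')_i=(\mathbf C\hat{\mathbf z})_i-(\mathbf C\hat{\mathbf z})_j\le2\gamma .$$

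After division by $Y'$, this difference is at most $40\gamma<n^{-6}$. The same argument, applied to the last $n$ rows of $\mathbf C$, gives the condition for the second player. $\square$

Thus every $m^{-3}$-approximate equilibrium of the market, and in particular every $m^{-16}$-approximate one, yields an $n^{-6}$-well-supported Nash equilibrium of $(\mathbf A,\mathbf B)$ in polynomial time. Together with Theorem 2, this proves Theorem 1.
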